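\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sonetwo}{\ensuremath{{\sf S^1_2}}}
\newcommand{\isig}{\ensuremath{\mathrm{I}\Sigma_1}}
\newcommand{\pa}{\ensuremath{\mathsf{PA}}}
\newcommand{\ilal}{\ensuremath{\mathbf{IL}(\mathrm{All})}}
\newcommand{\true}{\mathsf{True}}
\newcommand{\dd}{\mathfrak D}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{The $\forall\exists$ principles of provability and interpretability are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The provability logic of a theory is the equational theory of its provability algebra, and likewise for interpretability. For Peano Arithmetic the universal theory of the provability algebra is decidable, while by a theorem of Shavrukov its full first-order theory is not. Whether the $\forall\exists$ fragment is decidable has been a long-standing question.

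In this paper we answer it in the negative. We exhibit a computable series of $\forall\exists$ principles, each with a single existential quantifier, such that the $e$-th principle holds if and only if a fixed machine halts on input $e$. The same series works for every sound theory extending \sonetwo. Hence the $\forall\exists$ principles of provability, or of interpretability, are undecidable for each of these theories, and so are the principles common to all reasonable theories.
\end{abstract}

\section{Introduction}

Provability logic and interpretability logic ask which structural laws govern formalized provability and formalized interpretability. The laws they consider have a particular shape: they say that a certain modal formula is provable, whatever sentences we substitute for its variables. The two series of principles of Goris and Joosten \cite{GJ}, which hold in all reasonable arithmetical theories, are of this kind. In algebraic terms such laws are equations. They are evaluated in the Lindenbaum algebra of a theory, equipped with an operator $\Box$ for provability and, if we wish, an operator $\rhd$ for interpretability.

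Many basic facts of metamathematics have a different shape. Rosser's theorem and the fixed point theorem say that for all sentences with some property \emph{there is} a sentence related to them in a prescribed way. These are $\forall\exists$ statements about the same algebra. One would like to have for them what Solovay's theorem \cite{Solovay} provides for the equations, namely a decision procedure.

For Peano Arithmetic, \pa, the purely universal statements about $\Box$ are decidable \cite{Smorynski}, and arbitrary first-order statements are not \cite{Shavrukov97}. The case of the $\forall\exists$ statements was left open, and it is among the problems collected by Beklemishev and Visser \cite{BV}; see also \cite{AB}. We shall prove that it is undecidable (Theorem \ref{thm:main}). A fixed number of universal quantifiers and one existential quantifier suffice, and $\rhd$ is not needed. The result applies to weak systems like \sonetwo\ and $\mathrm{I}\Delta_0+\Omega_1$ as well.

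We shall use the iterated inconsistency statements $\Box^n\bot$ as numerals. With so few quantifiers we have no definition of the set of numerals at our disposal, so we do without one. Instead we write down recursion laws for a few auxiliary provability operators, and we require these laws for all sentences of the form $\Box z$. If the machine halts, then the instances at the numerals and a few related sentences contradict L\"ob's theorem. This is shown in Section \ref{sec:series}. If it does not halt, we have to find operators that obey the laws at \emph{all} $\Sigma_1$ sentences. This is the task of Section \ref{sec:arith}.

\section{Preliminaries}

As in \cite{GJ}, a \emph{reasonable theory} is a first-order theory in the language of arithmetic that extends \sonetwo\ and has a polynomial time set of axioms. For such a theory $T$ the usual provability predicate $\Box_T$ satisfies L\"ob's derivability conditions. A theory is \emph{$\Sigma_1$-sound} if all its $\Sigma_1$ theorems are true.

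\subsection{Arithmetic}\label{sec:prelimarith}

All our formalized arguments take place in a theory $U=T+\pi$, where $T$ is reasonable and $\pi$ is a single sentence that implies \isig. Recall that \isig\ is finitely axiomatizable and proves $\Sigma_1$ collection. When such a $U$ is fixed, $\Box\alpha$ stands for $\Box_T(\pi\to\alpha)$, written as a $\Sigma_1$ formula. We refer to \cite{HP} for the facts recalled in this subsection.

We take the $\Sigma_1$ formulas to be generated from the bounded ones by $\wedge$, $\vee$ and $\exists$. Up to equivalence in $U$ they are closed under bounded universal quantification. There is a $\Sigma_1$ truth predicate $\true$ for $\Sigma_1$ sentences. Provably in $U$, it commutes with $\wedge$ and $\vee$, it holds of the sentence $\Box\beta$ just in case $\beta$ is provable, and for every $\Sigma_1$ sentence $\alpha$ we have
\[
\true(\alpha)\to\Box\alpha \qquad\text{and}\qquad \Box\big(\true(\dot\alpha)\leftrightarrow\alpha\big).
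\]
Inside $U$ we shall form sentences that depend on variables, like $\Box^n\alpha$, which is $\alpha$ preceded by $n$ boxes. To assert such a $\Sigma_1$ sentence means to assert $\true$ of its code, and similarly for Boolean combinations. We shall suppress $\true$ and the dots over variables. If $U\vdash\forall x\,\varphi(x)$ then $U\vdash\forall x\,\Box\varphi(x)$, so whatever we have proved in $U$ may also be used under a box.

\begin{lemma}\label{lem:iterate}
The theory $U$ proves the following for all numbers $k,m,n$ and all $\Sigma_1$ sentences $\alpha,\alpha_1,\dots,\alpha_k,\beta$.
\begin{enumerate}
\item If $\Box^n\alpha$ and $n\le m$, then $\Box^m\alpha$.
\item If $n\geq1$, $\Box(\bigwedge_i\alpha_i\to\beta)$, and $\Box^n\alpha_i$ for each $i$, then $\Box^n\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from $\Sigma_1$ completeness by $\Sigma_1$ induction on $m$. For the second, $\Sigma_1$ induction on $l$ gives $\Box(\bigwedge_i\Box^{l}\alpha_i\to\Box^{l}\beta)$ for all $l$. By collection the proofs of the sentences $\Box^{n-1}\alpha_i$ can be combined into a proof of their conjunction. Now take $l=n-1$.
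\end{proof}

\subsection{The algebras of a theory}

A \emph{Magari algebra} \cite{Magari} is a Boolean algebra with an operator $\Box$ that satisfies
\[
\Box1=1,\qquad \Box(x\to y)\le\Box x\to\Box y,\qquad \Box(\Box x\to x)\le\Box x.
\]
In such an algebra $\Box$ preserves meets, we have $\Box x\le\Box\Box x$, and \emph{L\"ob's rule} holds: if $\Box x\le x$ then $x=1$. We write
\[
[x]y:=\Box(x\to y).
\]
The operator $[x]$ preserves meets, hence is monotone, and $\Box y\le[x]y$.

\begin{definition}
The \emph{provability algebra} $\dd_T$ of a reasonable theory $T$ is the Magari algebra of sentences modulo $T$-provable equivalence, with the operator induced by $\Box_T$. The \emph{interpretability algebra} of $T$ is its expansion by the operation $\alpha\rhd\beta$, which formalizes that $T+\alpha$ interprets $T+\beta$.
\end{definition}

A modal formula $A$ belongs to the interpretability logic of $T$ exactly when $A=1$ is an identity of the interpretability algebra. Thus the logic \ilal\ studied in \cite{GJ} is the equational theory of the class of all these algebras. The \emph{$\forall\exists$ theory} of a class of algebras consists of the sentences $\forall\vec x\,\exists\vec z\,\theta$, with $\theta$ quantifier-free, that hold in all its members.

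We can pass to a finite extension of a theory at the cost of one parameter. Let $u$ be an element of a Magari algebra $\mathfrak A$, and identify $x$ and $y$ whenever $u\wedge x=u\wedge y$. The operator $[u]$ respects this identification. It turns the quotient into a Magari algebra $\mathfrak A/u$, since $u\to([u]x\to x)$ equals $\Box(u\to x)\to(u\to x)$. For a first-order formula $\varphi$, let $\varphi^u$ arise by replacing each $\Box$ by $[u]$ and each equation $t=t'$ by $u\wedge t=u\wedge t'$. Then
\begin{equation}\label{eq:rel}
\mathfrak A\models\varphi^u\quad\Longleftrightarrow\quad\mathfrak A/u\models\varphi .
\end{equation}
Note that $\dd_T/\pi$ is the Lindenbaum algebra of $U=T+\pi$ with the box of Subsection \ref{sec:prelimarith}.

\subsection{Counter systems}

We fix a deterministic register machine such that the set $K$ of inputs on which it halts is $\Sigma_1$-complete \cite{Minsky}. Each instruction either increments a register, or tests a register for zero and decrements it if it is positive. It is convenient to treat the control states as registers too.

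So let $I$ contain one \emph{counter} for each register and one for each control state. The counter of the current state has value $1$ and those of the other states have value $0$. Let the alphabet $A$ contain one \emph{letter} for each branch of each instruction. A letter $a$ comes with a set $Z_a\subseteq I$ of counters that it requires to be zero, a set $P_a\subseteq I$ of counters that it requires to be positive, and an effect $\delta(a)\in\{-1,0,1\}^I$. The counter of the state in which $a$ is executed belongs to $P_a$, and $\delta_i(a)=-1$ only if $i\in P_a$. The halting state has no letter.

An input $e$ determines an initial vector $c(0)\in\mathbb N^I$. Given a finite or infinite word $a_0a_1\dots$ we put
\[
c(j):=c(0)+\sum_{l<j}\delta(a_l).
\]
The letter $a_j$ is \emph{correct} if $c_i(j)=0$ for all $i\in Z_{a_j}$ and $c_i(j)>0$ for all $i\in P_{a_j}$. The word is \emph{legal} if all its letters are correct. The legal words are just the initial segments of the computation on input $e$. Therefore, if $e\in K$ there is an $n$ such that no word of length $n$ is legal, and if $e\notin K$ there is a unique infinite legal word.

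\section{A series of $\forall\exists$ principles}\label{sec:series}

In this section we define a principle $\mathsf U_e$ for each input $e$, and we prove it for $e\in K$.

\subsection{The series}

We first describe a weighted automaton that reads a word backwards and is rewarded for finding an incorrect letter. This way of checking counter machines is taken from the theory of weighted automata \cite{ABK}; see also \cite{Krob}.

The set $Q$ of states consists of a state $*$ and of states $i^+$ and $i^-$ for each $i\in I$. A \emph{transition} is a quadruple $(q,a,k,q')$, where $k\in\{1,2,3\}$ is its weight. For each letter $a$ we have the following transitions.
\[
\begin{array}{ll}
(*,\,a,\,2,\,*), & \\
(*,\,a,\,2,\,i^+) & \text{for } i\in Z_a,\\
(*,\,a,\,3,\,i^-) & \text{for } i\in P_a,\\
(i^\pm,\,a,\,2\pm\delta_i(a),\,i^\pm) & \text{for } i\in I.
\end{array}
\]
Only the \emph{final weights} depend on $e$. With $d:=1+\max_ic_i(0)$ they are
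\[
f(*):=d,\qquad f(i^\pm):=d\pm c_i(0).
\]
A \emph{run from $q$ on $a_0\dots a_{n-1}$} is a sequence of transitions $(q_{j+1},a_j,k_j,q_j)$ for $j<n$, with $q_n=q$. Its \emph{weight} is $f(q_0)+\sum_jk_j$.

Next we turn the automaton into conditions on a Magari algebra. We use variables $\ell_a$ for $a\in A$, variables $g_q$ for $q\in Q$, and two more variables $b$ and $o$. Together they form the tuple $\vec x$. We abbreviate
\[
\Box_a:=[\ell_a],\qquad G_q:=[g_q],\qquad B:=[b],\qquad \Omega:=[o],\qquad r:=\Omega0,\qquad s:=\Omega r .
\]
Let $\theta_e(\vec x,z)$ be the conjunction of the conditions below, where $y$ takes the two values $0$ and $\Box z$.
\begin{enumerate}
\item[$\sf C1$] $\bigvee_a\ell_a=1$ and $r\neq1$.
\item[$\sf C2$] If $\Box z=1$ then $z=1$.
\item[$\sf C3$] $\Omega\Box y\le\Omega y$.
\item[$\sf C4$] $\Box^{f(q)}r\le G_q0$ for each $q\in Q$, and $B0\le\Box^dr$.
\item[$\sf C5$] $s\wedge\Box^kG_{q'}y\le G_q\Box_ay$ for each transition $(q,a,k,q')$.
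\item[$\sf C6$] $s\wedge B\Box y\le\Box\Box By$.
\item[$\sf C7$] $s\wedge G_*y\le By$.
\end{enumerate}
Informally, $\sf C5$ makes $G_*$ grow at least as fast as the weight of a run. By $\sf C6$, the operator $B$ grows by at most two boxes per letter, and by $\sf C7$ it bounds $G_*$. These three laws are only required below $s$, and $\sf C3$ ensures that $s$ is large enough.

\begin{definition}
The principle $\mathsf U_e$ is the sentence $\forall u\,\forall\vec x\,\exists z\,\neg\theta_e^u(\vec x,z)$.
\end{definition}

The sentence $\mathsf U_e$ is computable from $e$, and its quantifier prefix does not depend on $e$. By \eqref{eq:rel}, it holds in $\mathfrak A$ if and only if no quotient $\mathfrak A/u$ satisfies $\exists\vec x\,\forall z\,\theta_e$.

As an illustration, consider a system with one counter $i$, which is initially zero, and one letter $a$, which requires $i$ to be zero and increments it. The word $aa$ is not legal. Here $d=1$ and $\Box_a=\Box$. Below $s$, the conditions yield $\Box^4r\le G_{i^+}\Box0$ and then
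\[
\Box^6r\ \le\ G_*\Box^20\ \le\ B\Box^20\ \le\ \Box^5r.
\]
This is an inequality to which L\"ob's rule applies. The general argument follows the same pattern.

\subsection{Algebraic soundness}

We begin with the property for which the automaton was designed.

\begin{lemma}\label{lem:heavy}
If a word of length $n$ is not legal, then there is a run from $*$ on it of weight at least $d+2n+1$.
\end{lemma}

\begin{proof}
Let $a_j$ be the first incorrect letter, so that all values $c_i(j)$ are non-negative. The run from $i^\pm$ on $a_0\dots a_{j-1}$ has weight $d+2j\pm c_i(j)$. We stay in $*$ while reading $a_{n-1},\dots,a_{j+1}$ and leave $*$ on reading $a_j$. If $c_i(j)>0$ for some $i\in Z_{a_j}$, we move to $i^+$ and obtain weight $d+2n+c_i(j)$. Otherwise $c_i(j)=0$ for some $i\in P_{a_j}$. In that case we move to $i^-$ and obtain weight $d+2n+1$.
\end{proof}

For $w=a_0\dots a_{n-1}$ we write $\Box_w0$ for $\Box_{a_{n-1}}\cdots\Box_{a_0}0$. We write $x\le_sx'$ for $s\wedge x\le x'$. This relation is transitive. Since $s$ is of the form $\Box z$ we have $s\le\Box s$, so that $x\le_sx'$ implies $\Box x\le_s\Box x'$.

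\begin{lemma}\label{lem:derive}
Suppose that $\forall z\,\theta_e(\vec x,z)$ holds in a Magari algebra. Then we have the following for all $n$.
\begin{enumerate}
\item If there is a run of weight $m$ from $q$ on $w$, then $\Box^mr\le_sG_q\Box_w0$.
\item $\bigwedge_{w\in A^n}\Box_w0=\Box^n0$.
\item $B\Box^n0\le_s\Box^{d+2n}r$.
\item $\Box^nr\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $\Box_w0$, $\Box^n0$ and $\Box^nr$ is either $0$ or of the form $\Box z$. Hence these elements may be taken for $y$ in our conditions.

We prove Item 1 by induction on the length of $w$. For the empty word it follows from $\sf C4$. Let $w=va$, and let the run consist of the transition $(q,a,k,q')$ and a run of weight $m-k$ from $q'$ on $v$. By the induction hypothesis and $\sf C5$,
\[
\Box^mr\ \le_s\ \Box^kG_{q'}\Box_v0\ \le_s\ G_q\Box_a\Box_v0 .
\]

By $\sf C1$ we have $\bigwedge_a\Box_ax=\Box x$ for all $x$. Since each $\Box_a$ preserves meets, Item 2 follows by induction. Item 3 is $\sf C4$ for $n=0$, and the inductive step is
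\[
B\Box^{n+1}0\ \le_s\ \Box\Box B\Box^n0\ \le_s\ \Box^{d+2n+2}r,
\]
by $\sf C6$. For Item 4 we have $\Box^nr\le\Box\Box^nr\le\Omega\Box^nr$, and $n$ applications of $\sf C3$ give $\Omega\Box^nr\le\Omega r=s$.
\end{proof}

\begin{theorem}\label{thm:sound}
If $e\in K$, then $\mathsf U_e$ holds in every Magari algebra.
\end{theorem}

\begin{proof}
The quotients $\mathfrak A/u$ are again Magari algebras. So it suffices to derive a contradiction from the assumption that $\forall z\,\theta_e(\vec x,z)$ holds in a Magari algebra.

Choose $n$ such that no word of length $n$ is legal, and put $m:=d+2n$. Recall that $r\le\Box r$. By Lemma \ref{lem:heavy} and Item 1 of Lemma \ref{lem:derive} we have $\Box^{m+1}r\le_sG_*\Box_w0$ for every $w\in A^n$. We take the meet over all $w$. Using Item 2, condition $\sf C7$ and Item 3, we find
\[
\Box^{m+1}r\ \le_s\ G_*\Box^n0\ \le_s\ B\Box^n0\ \le_s\ \Box^mr .
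\]
By Item 4 this means $\Box^{m+1}r\le\Box^mr$, whence $\Box^mr=1$ by L\"ob's rule. Now $m$ applications of $\sf C2$ give $r=1$, contradicting $\sf C1$.
\end{proof}

\section{Arithmetical counterexamples}\label{sec:arith}

Throughout this section we fix an input $e\notin K$ and a reasonable theory $T$ such that $T+\isig$ is $\Sigma_1$-sound. Let $\pi$ be the conjunction of a sentence axiomatizing \isig\ and the true $\Pi_1$ sentence saying that our machine does not halt on $e$. Put $U:=T+\pi$. Adding a true $\Pi_1$ sentence preserves $\Sigma_1$-soundness, so $U$ is $\Sigma_1$-sound.

We shall find sentences $\vec x$ such that $\forall z\,\theta_e(\vec x,z)$ holds in $\dd_T/\pi$. The box is that of Subsection \ref{sec:prelimarith}, and from now on $y$, $y'$ and $y''$ range over $\Sigma_1$ sentences.

\subsection{Operators}

Our conditions apply $G_q$, $B$ and $\Omega$ to $\Sigma_1$ sentences only. This gives us much freedom, since on those sentences any reasonable notion of provability has the form $[p]$.

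\begin{definition}
An \emph{operator} is a $\Sigma_1$ formula $O(y)$ such that $U$ proves $O(\top)$ and
\begin{equation}\label{eq:closure}
\forall y,y',y''\ \big(O(y)\wedge O(y')\wedge\Box(y\wedge y'\to y'')\to O(y'')\big).
\end{equation}
\end{definition}

The next lemma is a formalized version of Lindstr\"om's construction of a sentence that is partially conservative over a given r.e.\ set of axioms \cite[Chapter 5]{Lindstrom}, which builds on work of Guaspari and Solovay \cite{Guaspari}. We include a proof.

\begin{lemma}\label{lem:represent}
For every operator $O$ there is a sentence $p$ such that
\[
U\vdash\forall y\ \big(\Box(p\to y)\leftrightarrow O(y)\big).
\]
\end{lemma}

\begin{proof}
Let $Y_t$ be the set of $\Sigma_1$ sentences $y\le t$ for which $O(y)$ has a witness below $t$. Let $X_t$ be the set of $\Sigma_1$ sentences $y$ for which $\Box(p\to y)$ has a witness below $t$. These finite sets increase with $t$, and they are primitive recursive in $t$ and the code of $p$. By the fixed point theorem we choose $p$ such that
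\[
U\vdash p\leftrightarrow\forall t\ \big(\forall y{\in}X_t\ \true(y)\ \to\ \forall y{\in}Y_t\ \true(y)\big).
\]
We reason in $U$. For any given $t$, the lists of elements of $X_t$ and $Y_t$ can be verified under the box, by $\Sigma_1$ completeness. So, under the box, the two sides of the implication at $t$ are equivalent to $\bigwedge X_t$ and $\bigwedge Y_t$.

Suppose $O(y)$, say $y\in Y_t$. By the definition of $X_t$ we have $\Box(p\to\bigwedge X_t)$. The fixed point equation gives $\Box(p\to\bigwedge Y_t)$, whence $\Box(p\to y)$.

Conversely, suppose $\Box(p\to y)$, say $y\in X_t$. Under the box, assume $\bigwedge Y_t$ and $\neg y$. Then all members of $Y_{t'}$ are true for $t'\le t$, and $X_{t'}$ has a false member for $t'>t$. Hence $p$ holds, and therefore so does $y$. This shows $\Box(\bigwedge Y_t\to y)$. By $O(\top)$, \eqref{eq:closure} and $\Sigma_1$ induction along the list $Y_t$ we have $O(\bigwedge Y_t)$. One more application of \eqref{eq:closure} gives $O(y)$.
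\end{proof}

\subsection{Two ways of testing a sentence}

Let $a_0a_1\dots$ be the infinite legal word for the input $e$, with counter values $c(j)$. Both are primitive recursive functions of $j$, and $U$ proves that the word is legal. We define
\[
m_*(j):=d+2j,\qquad m_{i^\pm}(j):=d+2j\pm c_i(j).
\]

\begin{lemma}\label{lem:potential}
The theory $U$ proves the following.
\begin{enumerate}
\item Each $m_q$ is strictly increasing, $m_q(0)=f(q)$, and $m_q(j)>j$.
\item If $l<j$ and $(q,a_l,k,q')$ is a transition, then $k+m_{q'}(l)\le m_q(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because $f(q)\geq1$ and $m_q(j+1)-m_q(j)\in\{1,2,3\}$. So for Item 2 we may assume $j=l+1$. If $q=q'$ we have equality. If $q=*$ and $q'=i^+$, then $k=2$, and $c_i(l)=0$ since $a_l$ is correct. If $q=*$ and $q'=i^-$, then $k=3$, and $c_i(l)\geq1$ for the same reason. In both cases $k+m_{q'}(l)\le d+2l+2$.
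\end{proof}

We write the computation along the iterated inconsistency statements. Put
\[
h_j:=\Box^{j+1}\bot\wedge\neg\Box^j\bot,\qquad
\ell_a:=\forall j\,(h_j\to a_j=a),
\]
\[
\rho:=\exists n\,\Box^n\bot,\qquad \sigma:=\exists n\,\Box^n\rho .
\]
Thinking of a Kripke model, $h_j$ says that we are at height $j$, and this height is labelled with the letter $a_j$. The sentence $\rho$ says that our height is finite, and $\sigma$ that it is below $\omega+\omega$.

Our operators will test their argument at each finite height $j$ and record the outcome at height about $\omega+m_q(j)$. We need two different tests. They are the $\Sigma_1$ sentences $L_j(y)$ and $V_j(y)$ defined by
\begin{align*}
L_j(y)&:=\rho\vee\Box(h_j\to y),\\
V_{j,0}(y)&:=\Box(h_j\to y),\\
V_{j,n+1}(y)&:=\Box\big(h_{j+n+1}\to V_{j,n}(y)\big),\\
V_j(y)&:=\exists n\,V_{j,n}(y).
\end{align*}
The test $L_j$ inspects all successors of height $j$. The test $V_j$ only inspects those that are reached by a long descent which skips no height. The former allows us to put a box in front of the argument, and the latter allows us to take one away. This is expressed by Items 3 and 4 of the next lemma.

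\begin{lemma}\label{lem:tests}
The theory $U$ proves the following for all $j$ and $y$.
\begin{enumerate}
\item Both $L_j$ and $V_j$ satisfy \eqref{eq:closure}.
\item $\rho\vee\Box y\to L_j(y)$, and $L_j(y)\to V_j(y)$.
\item For each $a\in A$: if $L_l(y)$ for all $l<j$ with $a_l=a$, then $L_j(\Box_ay)$.
\item $V_{j+1}(\Box y)\to V_j(y)$.
\item $V_0(\bot)\to\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We reason in $U$. By $\Sigma_1$ completeness $V_{j,n}(y)$ implies $V_{j,n+1}(y)$. So in the definition of $V_j(y)$ we may take $n$ as large as we like. All inductions below concern provability statements and are therefore $\Sigma_1$ inductions.

\emph{Item 1.} This is clear for $L_j$. Assume $\Box(y\wedge y'\to y'')$. By induction on $n$ we get $\Box\big(V_{j,n}(y)\wedge V_{j,n}(y')\to V_{j,n}(y'')\big)$ for all $n$. Hence $V_{j,n+1}(y)$ and $V_{j,n+1}(y')$ together imply $V_{j,n+1}(y'')$.

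\emph{Item 2.} The first claim is immediate. For the second, $\Box(h_j\to y)$ is $V_{j,0}(y)$. If $\rho$ holds, say $\Box^n\bot$, then $\Box\Box^{j+n}\bot$. So $\Box\neg h_{j+n}$, which implies $V_{j,n}(y)$.

\emph{Item 3.} We may assume $\neg\rho$. Then $\Box(h_l\to y)$ for all $l<j$ with $a_l=a$. Under the box, $\Box^j\bot$ implies $\bigvee_{l<j}h_l$, and $\ell_a$ excludes each $h_l$ with $a_l\neq a$. By collection we obtain $\Box(\Box^j\bot\wedge\ell_a\to y)$. This is a $\Sigma_1$ sentence, so it also holds under the box. As $h_j$ implies $\Box\Box^j\bot$, we conclude $\Box\big(h_j\to\Box(\ell_a\to y)\big)$.

\emph{Item 4.} Since $\Box y$ implies $V_{j,0}(y)$, the sentence $V_{j+1,0}(\Box y)$ provably implies $V_{j,1}(y)$. By induction we get $\Box\big(V_{j+1,n}(\Box y)\to V_{j,n+1}(y)\big)$ for all $n$. Hence $V_{j+1,n+1}(\Box y)$ implies $V_{j,n+2}(y)$.

\emph{Item 5.} The sentence $h_n\to\Box^n\bot$ is equivalent to $\Box\Box^n\bot\to\Box^n\bot$. So by L\"ob's theorem
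\[
\Box(h_n\to\Box^n\bot)\to\Box^{n+1}\bot,
\]
and this implication is also available under the box. By induction we get $\Box\big(V_{0,n}(\bot)\to\Box^{n+1}\bot\big)$ for all $n$. Hence $V_{0,n+1}(\bot)$ implies $\Box(h_{n+1}\to\Box^{n+1}\bot)$, and therefore $\Box^{n+2}\bot$.
\end{proof}

We can now define the operators. By collection, the following are $\Sigma_1$ formulas.
\begin{align*}
O_q(y)&:=\Box y\vee\exists n\,\big(\Box^n\rho\wedge\forall j{\le}n\ \Box^{m_q(j)}L_j(y)\big),\\
O_B(y)&:=\Box y\vee\exists n\,\big(\Box^n\rho\wedge\forall j{\le}n\ \Box^{d+2j}V_j(y)\big),\\
O_\Omega(y)&:=\exists n\,\Box^{n+1}y .
\end{align*}
The bound on $j$ only serves to keep the complexity down: in the presence of $\sigma$ it can be omitted.

\begin{lemma}\label{lem:operators}
The formulas $O_q$, $O_B$ and $O_\Omega$ are operators. Moreover, $U+\sigma$ proves for all $y$ that
\[
O_q(y)\leftrightarrow\forall j\ \Box^{m_q(j)}L_j(y)
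\qquad\text{and}\qquad
O_B(y)\leftrightarrow\forall j\ \Box^{d+2j}V_j(y).
\]
\end{lemma}

\begin{proof}
We reason in $U$ and treat $O_q$. The argument for $O_B$ is the same, with $m_*$ and $V_j$ in place of $m_q$ and $L_j$.

Assume $\sigma$. The implication from right to left is clear. For the converse, suppose first that $\Box y$. Then $L_j(y)$ for every $j$, and hence $\Box^{m_q(j)}L_j(y)$. Suppose next that the second disjunct holds with witness $n$, and let $j>n$. Then $m_q(j)>n$, so $\Box^{m_q(j)}\rho$. Since $\rho$ provably implies $L_j(y)$, Lemma \ref{lem:iterate} gives $\Box^{m_q(j)}L_j(y)$.

Clearly $O_q(\top)$. To verify \eqref{eq:closure} we distinguish two cases. If $\sigma$ fails, then $O_q(y)$ is equivalent to $\Box y$, and there is nothing to prove. If $\sigma$ holds, we use the equivalence just established. From $\Box(y\wedge y'\to y'')$ we get $\Box\Box(y\wedge y'\to y'')$. Thus $\Box\big(L_j(y)\wedge L_j(y')\to L_j(y'')\big)$ for all $j$, by Item 1 of Lemma \ref{lem:tests}. Now Lemma \ref{lem:iterate} applies.

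That $O_\Omega$ is an operator follows directly from Lemma \ref{lem:iterate}.
\end{proof}

\subsection{Verifying the conditions}

\begin{theorem}\label{thm:counter}
If $e\notin K$ and $T$ is a reasonable theory such that $T+\isig$ is $\Sigma_1$-sound, then $\mathsf U_e$ fails in $\dd_T$.
\end{theorem}

\begin{proof}
Let the sentences $\ell_a$ be as above. Let $g_q$, $b$ and $o$ be the sentences that Lemma \ref{lem:represent} provides for $O_q$, $O_B$ and $O_\Omega$. So on $\Sigma_1$ sentences $G_q$, $B$ and $\Omega$ provably agree with these three formulas. In particular $U\vdash r\leftrightarrow\rho$ and $U\vdash s\leftrightarrow\sigma$. We verify $\sf C1$--$\sf C7$ in $\dd_T/\pi$, for an arbitrary sentence $z$ and an arbitrary $\Sigma_1$ sentence $y$. By \eqref{eq:rel} this suffices.

\smallskip\noindent
$\sf C1$ and $\sf C2$. Provably in $U$, at most one $h_j$ holds, so $U\vdash\bigvee_a\ell_a$. If $U\vdash\Box z$, then $U\vdash z$ by $\Sigma_1$-soundness. It follows that no $\Box^n\bot$ is true. Thus $\rho$ is a false $\Sigma_1$ sentence, and $U\nvdash\rho$.

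\smallskip
For the remaining conditions we reason in $U$.

\smallskip\noindent
$\sf C3$. Clearly $\exists n\,\Box^{n+2}y$ implies $\exists n\,\Box^{n+1}y$.

\smallskip\noindent
$\sf C4$. Assume $\Box^{f(q)}\rho$. For every $j$ we have $m_q(j)\geq f(q)$, so $\Box^{m_q(j)}\rho$, and hence $\Box^{m_q(j)}L_j(\bot)$. Thus $O_q(\bot)$ holds with $n=f(q)$. Next assume $O_B(\bot)$. Then $\Box\bot$ or, taking $j=0$, $\Box^dV_0(\bot)$. In the first case $\Box^d\rho$ is immediate, and in the second it follows from Item 5 of Lemma \ref{lem:tests}.

\smallskip\noindent
$\sf C5$. Let $(q,a,k,q')$ be a transition, and assume $\sigma$ and $\Box^kO_{q'}(y)$. As $\sigma$ is $\Sigma_1$, we have $\Box^k\sigma$. So we can apply Lemma \ref{lem:operators} under the $k$ boxes and find
\[
\forall l\ \ \Box^{k+m_{q'}(l)}L_l(y).
\]
Fix $j$. By Lemmas \ref{lem:potential} and \ref{lem:iterate} we have $\Box^{m_q(j)}L_l(y)$ for all $l<j$ with $a_l=a$. By Item 3 of Lemma \ref{lem:tests}, the conjunction of these $L_l(y)$ provably implies $L_j(\Box_ay)$. Hence $\Box^{m_q(j)}L_j(\Box_ay)$ by Lemma \ref{lem:iterate}. Since $j$ was arbitrary, Lemma \ref{lem:operators} gives $O_q(\Box_ay)$.

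\smallskip\noindent
$\sf C6$. Assume $\sigma$, say $\Box^n\rho$, and assume $O_B(\Box y)$. By Lemma \ref{lem:operators} we have $\Box^{d+2j+2}V_{j+1}(\Box y)$ for all $j$. By Item 4 of Lemma \ref{lem:tests} we obtain
\[
\forall j\ \ \Box\Box\big(\Box^{d+2j}V_j(y)\big).
\]
We also have $\Box\Box(\Box^n\rho)$. The conjunction of $\Box^n\rho$ and the finitely many sentences $\Box^{d+2j}V_j(y)$ with $j\le n$ provably implies $O_B(y)$. Thus $\Box\Box O_B(y)$ by Lemma \ref{lem:iterate}.

\smallskip\noindent
$\sf C7$. Assume $O_*(y)$. Since $m_*(j)=d+2j$ and $L_j(y)$ provably implies $V_j(y)$, Lemma \ref{lem:iterate} yields $O_B(y)$.
\end{proof}

\section{On the $\forall\exists$ theory of reasonable theories}

Theorems \ref{thm:sound} and \ref{thm:counter} together give our main result.

\begin{theorem}\label{thm:main}
Let $T$ be a reasonable theory such that $T+\isig$ is $\Sigma_1$-sound, and let $\mathcal K$ be any class of Magari algebras that contains $\dd_T$. Then for all $e$,
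\[
\mathcal K\models\mathsf U_e\quad\Longleftrightarrow\quad e\in K .
\]
Hence the $\forall\exists$ theory of $\mathcal K$ is undecidable, and in fact $\Sigma_1$-hard. This holds already for the sentences with one fixed prefix $\forall x_1\dots\forall x_N\exists z$.
\end{theorem}

The hypothesis on $T$ is met by every sound reasonable theory and by every $\Sigma_1$-sound reasonable extension of \isig.

\begin{corollary}
The $\forall\exists$ theory of the provability algebra is undecidable for each of \pa, \isig, $\mathrm I\Delta_0+\mathrm{exp}$, $\mathrm I\Delta_0+\Omega_1$ and \sonetwo. So is the set of $\forall\exists$ sentences that hold in the provability algebras of all reasonable theories. The same is true for interpretability algebras.
\end{corollary}

\begin{proof}
The first two claims are instances of the theorem. For the last one, recall that $\Box x$ equals $\neg x\rhd0$ in every interpretability algebra. So $\mathsf U_e$ can be read as a sentence about $\rhd$.
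\end{proof}

The result can also be stated without algebra. By Solovay's second theorem \cite{Solovay}, it is decidable whether a modal formula is true under all substitutions of arithmetical sentences, reading $\Box$ as provability in \pa. One existential quantifier destroys this.

\begin{corollary}
Let $T$ be as in Theorem \ref{thm:main}, and read $\Box$ as $\Box_T$. There is no algorithm that decides, given a modal formula $F(p_1,\dots,p_N,q)$, whether for all sentences $\alpha_1,\dots,\alpha_N$ there is a sentence $\beta$ such that $F(\alpha_1,\dots,\alpha_N,\beta)$ is true.
\end{corollary}

\begin{proof}
An equation $t=t'$ holds in $\dd_T$ exactly when $\Box_T(t\leftrightarrow t')$ is true. Apply this translation to the matrix of $\mathsf U_e$.
\end{proof}

Let us place these results among the earlier ones. At the level of equations, Solovay \cite{Solovay} determined the provability logic of \pa, and Berarducci \cite{Berarducci} and Shavrukov \cite{Shavrukov88} determined its interpretability logic. Both logics are decidable. For weak theories and for the class of all theories, partial results on the equations are in \cite{BerVer} and in \cite{JV,GJ}, respectively. Our theorem does not bear on these equational problems. In particular, it determines neither \ilal\ nor the provability logic of \sonetwo.

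Montagna \cite{Montagna} proved that the first-order theory of the class of all Magari algebras is undecidable. For $\dd_{\pa}$ itself, Smory\'nski \cite{Smorynski} showed that the universal theory is decidable. The work closest to ours is that of Shavrukov \cite{Shavrukov97}, who proved the undecidability of the full first-order theory of $\dd_{\pa}$ by means of sentences with several quantifier alternations. The use of the elements $\Box^n0$ as numbers goes back to that paper. To our knowledge, the $\forall\exists$ fragment had remained open since then. By Theorem \ref{thm:main}, undecidability in $\dd_{\pa}$ begins at the very first alternation. This is in contrast with the lattice of $\Sigma_1$ sentences of \pa, whose $\forall\exists$ theory is decidable by a theorem of Lindstr\"om and Shavrukov \cite{LS}.

Counting quantifiers shows that the $\forall\exists$ theory of $\dd_T$ is a $\Pi_3$ set, whereas we have only shown it to be $\Sigma_1$-hard. Moreover, each of our principles $\mathsf U_e$ has the same truth value for all sound theories. This suggests two questions.

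\begin{question}
Is the $\forall\exists$ theory of $\dd_{\pa}$ recursively enumerable? Do all sound reasonable extensions of \isig\ have the same $\forall\exists$ theory?
\end{question}

\end{document}
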